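\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Resistance curvature and connectivity of walk-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is walk-regular if the number of closed walks of any given length starting at a vertex is the same for all vertices. Around 1970, Mader and Watkins proved that a finite connected vertex-transitive graph of valency $k$ is $k$-edge-connected and has vertex-connectivity at least $2(k+1)/3$. Conjectures of Godsil and Brouwer on the connectivity of graphs in association schemes were settled recently. For walk-regular graphs, which include both families, no lower bound growing with $k$ seems to be known.

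In this paper, we prove that for each $k$, all but finitely many finite connected walk-regular graphs of valency $k$ are $k$-edge-connected, and all but finitely many of the $1$-walk-regular ones are $k$-connected. We also obtain the Mader--Watkins bound for every vertex cut with two large sides.

Along the way, we determine how connected a $k$-regular graph of nonnegative resistance curvature must be. Its vertex-connectivity is at least $\lceil (k+1)/3\rceil$ and its edge-connectivity is at least $\lceil k/2\rceil$. Infinite graphs attain these bounds for every $k\geq 2$, and the bounds apply to every finite connected walk-regular graph.
\end{abstract}

\section{Introduction}

All graphs in this paper are simple and connected, and they are finite unless we say otherwise. We refer to \cite{GR} for algebraic graph theory and to \cite{LP} for electrical networks. Let $G=(V,E)$ be a graph of order $v$ with Laplacian matrix $L$. For $A\subset V$, we write $\chi_A$ for its characteristic vector, $A^c$ for its complement, $E(A)$ for the set of edges inside $A$ and $\partial A$ for the set of edges between $A$ and $A^c$. The set $N(A)$ consists of the vertices of $A^c$ having a neighbor in $A$. The degree of $x$ is $d(x)$ and the vertex-connectivity of $G$ is $\kappa(G)$.

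The graph $G$ is \emph{walk-regular} if each power of its adjacency matrix has constant diagonal. This notion is due to Godsil and McKay \cite{GM}. Equivalently, the return time of the simple random walk has the same distribution at every vertex (see \cite{Geo}). If each power is also constant on the edges, then $G$ is \emph{$1$-walk-regular} \cite{DFG}. Vertex-transitive graphs and unions of classes of a symmetric association scheme are walk-regular. Arc-transitive graphs, distance-regular graphs and single classes of a symmetric scheme are $1$-walk-regular.

Mader \cite{M2} proved that a vertex-transitive graph of valency $k$ is $k$-edge-connected. Mader \cite{M1} and Watkins \cite{W} showed that it satisfies $\kappa\geq 2(k+1)/3$ when $k\geq 2$, and that $\kappa=k$ if it is edge-transitive. Godsil \cite{God} used the fact that all edges in a class of an association scheme have the same effective resistance to show that the edge-connectivity of such a graph exceeds $k/2$. He conjectured that it equals $k$, and Brouwer \cite{B} conjectured that even $\kappa=k$. For distance-regular graphs, these statements were proved by Brouwer and Haemers \cite{BH} and by Brouwer and Koolen \cite{BK}. The two conjectures were recently proved by Sun, Yang and Xu \cite{SYX} and by Li and Zhang \cite{LZ}, respectively.

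Brouwer \cite{B} posed the broad problem of deducing high connectivity from regularity and spectral information. We study the instance of this problem which asks whether the theorems above follow from walk counts alone. We have not seen this instance stated separately in print. The known proofs rely on automorphisms, on intersection numbers or on equal resistances of all edges, and a walk-regular graph need not have any of these.

What is known about walk-regular graphs comes from the \emph{resistance curvature} of Devriendt and Lambiotte \cite{DL},
\begin{equation}\label{curv}
p(x)=1-\frac12\sum_{y\sim x}R(x,y),
\end{equation}
where $R$ denotes effective resistance. In a walk-regular graph, $p(x)=1/v$ for all $x$ \cite{ZWB}. Graphs of constant curvature on at least three vertices are $2$-connected \cite{SYX2}, and graphs of positive curvature are $1$-tough (see \cite{D}). Neither conclusion improves as $k$ grows. By contrast, connectivity bounds linear in the degree are known under nonnegative Bakry--\'Emery curvature \cite{HPS,CKL}.

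In Section \ref{sec2}, we prove that a finite or infinite $k$-regular graph of nonnegative resistance curvature has vertex-connectivity at least $(k+1)/3$ and edge-connectivity at least $k/2$. We show that, after rounding up, both bounds are best possible for every $k\geq 2$.

In Section \ref{sec3}, we prove our main result, Theorem \ref{main}. A walk-regular graph of valency $k\geq 2$ and order $v\geq 2^{38}k^{18}$ is $k$-edge-connected and has $\kappa\geq (k+1)/2$. If it is $1$-walk-regular, then $\kappa=k$. Thus, up to finitely many graphs of each valency, the statements conjectured by Godsil and Brouwer hold far beyond association schemes. We also show that in a walk-regular graph, a vertex cut with two large sides has at least $2\lceil (k+1)/3\rceil$ vertices, which is sharp. Two things remain open: we do not remove the lower bound on $v$, and we do not reach $2(k+1)/3$ for vertex cuts with a small side.

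\section{Connectivity of graphs of nonnegative resistance curvature}\label{sec2}

In this section, $G$ may be infinite, but it has bounded degrees. The energy of $f:V\to\mathbb{R}$ is $\En(f)=\sum_{xy\in E}(f(x)-f(y))^2$. Modulo constants, the functions of finite energy form a Hilbert space with norm $\sqrt{\En}$. A finitely supported $\varphi$ with $\sum_x\varphi(x)=0$ acts on this space by $\langle\varphi,f\rangle=\sum_x\varphi(x)f(x)$, and we let $\|\varphi\|$ be the norm of this functional. The (free) effective resistance is $R(x,y)=\|\chi_x-\chi_y\|^2$, and it is at most the distance between $x$ and $y$. We define $p(x)$ by \eqref{curv} and put $p(S)=\sum_{x\in S}p(x)$. For an edge $e=xy$, we write $R(e)=R(x,y)$.

If $f_0,f_1,\dots$ are nonzero and pairwise orthogonal with respect to $\En$, then Bessel's inequality gives
\begin{equation}\label{bessel}
\|\varphi\|^2\geq\sum_j\frac{\langle\varphi,f_j\rangle^2}{\En(f_j)}.
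\end{equation}
For $x\neq y$, the single function $\chi_x-\chi_y$ yields the well-known bounds
\begin{equation}\label{pair}
R(x,y)\geq\frac{4}{d(x)+d(y)+2}\ \text{ if } x\sim y,\qquad R(x,y)\geq\frac{4}{d(x)+d(y)}\ \text{ otherwise}.
\end{equation}

The following lemma bounds the total curvature of a set that separates, or nearly separates, the graph. In a finite graph, it amounts to counting the edges of a random spanning tree at this set, a device which also underlies the results of \cite{God,D}. The extra term coming from the resistances between neighbors is what makes our bounds grow with the degree.

\begin{lemma}\label{key}
Let $\rho\geq 0$ satisfy $R(x,y)\geq\rho$ for all $x\neq y$. Let $S$ be a finite nonempty set of vertices and let $g$ be a function of finite energy. For $s\in S$, let $\pi(s)$ be the number of values that $g$ takes on $N(s)\setminus S$. Let $\eta$ be the energy of $g$ on the edges with no end in $S$. Let $\sigma$ be the least energy on the remaining edges among all functions that agree with $g$ outside $S$. If $\sigma>0$, then
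\begin{equation}\label{keyineq}
\sum_{s\in S}\Big(1-\frac{\rho}{2}\big(d(s)-\pi(s)\big)\Big)\geq\frac{\sigma}{\sigma+\eta}+2p(S)+\sum_{e\in E(S)}\big(R(e)-\rho\big).
\end{equation}
\end{lemma}
\begin{proof}
Since $\sigma>0$, we have $S\neq V$, so $\En$ is positive definite on the functions supported on $S$. Let $f_1,\dots,f_{|S|}$ be an orthonormal basis of these functions. Changing $g$ on $S$ does not affect $\pi$, $\eta$ or $\sigma$, so we may assume that $g$ attains the minimum $\sigma$. Then $f_0=g/\sqrt{\sigma+\eta}$ has energy $1$ and is orthogonal to $f_1,\dots,f_{|S|}$.

Fix $s\in S$ and partition $N(s)\setminus S$ into $\pi(s)$ classes according to the value of $g$. Let $C$ be one of them and let $u=\chi_C/|C|$. The variance identity in an inner product space gives
$$
\sum_{y\in C}R(s,y)=|C|\,\|\chi_s-u\|^2+\frac1{|C|}\sum_{\{y,z\}\subset C}R(y,z).
$$
Every $f_j$ is constant on $C$. By \eqref{bessel}, it follows that
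$$
\sum_{y\in C}R(s,y)\geq\sum_{j=0}^{|S|}\sum_{y\in C}(f_j(s)-f_j(y))^2+\frac{\rho}{2}(|C|-1).
$$
For an edge $xy\in E(S)$, \eqref{bessel} gives $R(x,y)\geq\sum_j(f_j(x)-f_j(y))^2$. On the edges meeting $S$, the function $f_0$ has energy $\sigma/(\sigma+\eta)$ and every other $f_j$ has energy $1$. Summing over these edges, we get
$$
\sum_{e\in E(S)\cup\partial S}R(e)\geq|S|+\frac{\sigma}{\sigma+\eta}+\frac{\rho}{2}\Big(|\partial S|-\sum_{s\in S}\pi(s)\Big).
$$
Add $\sum_{e\in E(S)}R(e)$ to both sides. The left side becomes $2|S|-2p(S)$ by \eqref{curv}. Since $|\partial S|+2|E(S)|=\sum_{s\in S}d(s)$, the result is \eqref{keyineq}.
\end{proof}

\begin{theorem}\label{vertex}
Let $G$ have minimum degree $\delta$ and maximum degree $\Delta$. Every finite disconnecting set $S$ of vertices satisfies
$$
(\Delta-\delta+3)|S|\geq(\Delta+1)(1+2p(S)).
$$
In particular, a $k$-regular graph of nonnegative resistance curvature has $\kappa\geq(k+1)/3$.
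\end{theorem}
\begin{proof}
Let $g$ be the characteristic vector of one component of $G-S$. Then $\eta=0$, $\pi(s)\leq2$, and $\sigma>0$ because $G$ is connected. By \eqref{pair}, we may apply Lemma \ref{key} with $\rho=2/(\Delta+1)$. Each term on the left of \eqref{keyineq} is then at most $(\Delta-\delta+3)/(\Delta+1)$. A complete graph has no disconnecting set, but it has $\kappa=k$.
\end{proof}

We state the corresponding result for edges in a local form that will be needed in Section \ref{sec3}.

\begin{lemma}\label{localedge}
Let $G$ be $k$-regular with nonnegative resistance curvature. Let $F$ be a finite nonempty set of edges and let $S$ be the set of their ends. Suppose that a function $g$ satisfies the following conditions.
\begin{enumerate}[(i)]
\item It takes only the values $0$ and $1$ on $S\cup N(S)$.
\item An edge meeting $S$ has different values at its ends if and only if it lies in $F$.
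\item Its energy on the edges with no end in $S$ is $\eta<1/(k+1)^2$.
\end{enumerate}
Then $|F|\geq k/2$.
\end{lemma}
\begin{proof}
Let $t=|F|$ and assume that $t<k/2$. We apply Lemma \ref{key} with $\rho=2/(k+1)$. By (ii), $\pi(s)\leq1$ for all $s\in S$.

Let $xy\in F$ with $g(x)=1$. The vertex $x$ has at least $k-t>t$ neighbors of value $1$, while at most $t$ vertices of $S$ have this value. So $x$ has a neighbor of value $1$ outside $S$. Likewise, $y$ has a neighbor of value $0$ outside $S$. The resulting path of length three shows that $\sigma\geq1/3$. Hence $\sigma/(\sigma+\eta)\geq1-3\eta$.

Let $j_x$ be the number of edges of $F$ at $x$, and let $J$ be the maximum of $j_x+j_y$ over $xy\in F$. Then $2\leq J\leq t+1<k+1$. For $xy\in F$ with $g(x)=1$, the function $f=\chi_x-\chi_y$ has energy $2k+2$, and its inner product with $g$ is $j_x+j_y$. Therefore $g-\frac{j_x+j_y}{2k+2}f$ is orthogonal to $f$ and has energy at most $\En(g)=t+\eta$. Using these two functions in \eqref{bessel}, we find
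$$
R(x,y)-\rho\geq\frac{1}{t+\eta}\Big(1-\frac{J}{k+1}\Big)^2.
$$
As $F\subset E(S)$ and $t/(t+\eta)\geq 1-\eta$, inequality \eqref{keyineq} gives
$$
\frac{2|S|}{k+1}\geq1-4\eta+\Big(1-\frac{J}{k+1}\Big)^2>2-\frac{2J}{k+1},
$$
where the last step uses $J\geq2$ and (iii). Thus $|S|+J>k+1$.

On the other hand, take $xy\in F$ with $j_x+j_y=J$. The $J-1$ edges of $F$ meeting $\{x,y\}$ cover at most $J$ vertices, so $|S|\leq J+2(t-J+1)$. Hence $2t+2>k+1$, that is, $2t\geq k$. This contradicts our assumption.
\end{proof}

Taking $g=\chi_A$ and $F=\partial A$, we obtain the following.

\begin{theorem}\label{edge}
A $k$-regular graph of nonnegative resistance curvature has edge-connectivity at least $k/2$.
\end{theorem}

The following examples show that Theorems \ref{vertex} and \ref{edge} are sharp for every $k\geq2$.

\begin{enumerate}
\item Let $m=\lceil(k+1)/3\rceil$. On $\mathbb{Z}\times\{1,\dots,m\}$, join two distinct vertices when their first coordinates differ by at most $1$. If $k=3m-2$, delete the edges from $(i,z)$ to $(i+1,z)$ for all even $i$. If $k=3m-3$, delete them for all $i$. Each layer $\{i\}\times\{1,\dots,m\}$ is a disconnecting set of size $m$.

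\item Let $m=\lceil k/2\rceil$. On $\mathbb{Z}\times\{1,\dots,m\}\times\{0,1\}$, join any two vertices with the same first coordinate, except for the pairs $(i,z,0),(i,z,1)$ when $k$ is odd. Also join $(i,z,1)$ to $(i+1,z,0)$. The $m$ edges between two consecutive layers disconnect the graph.
\end{enumerate}

Both graphs are $k$-regular and vertex-transitive, so their curvature is a constant $p$. To see that $p\geq0$, recall Foster's theorem: the resistances of the edges of a finite connected network, weighted by their conductances, add up to the number of vertices minus one \cite{F}. Apply it to the subgraph induced by $\ell$ consecutive layers. Passing to a subgraph cannot decrease resistances. Summing \eqref{curv} over the $\ell-2$ inner layers therefore gives $(2-2p)(\ell-2)\leq2\ell$. Letting $\ell\to\infty$, we get $p\geq 0$.

\section{Connectivity of walk-regular graphs}\label{sec3}

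From now on, $G$ is a finite walk-regular graph of order $v$ and valency $k\geq2$. We collect our tools in Subsection \ref{tools}. Cuts with a small side are treated in Subsection \ref{small} and cuts with two large sides in Subsection \ref{large}. The two cases are combined in Subsection \ref{combine}.

\subsection{Main tools}\label{tools}

Let $L^+$ be the Moore--Penrose inverse of $L$, so that $\|\varphi\|^2=\varphi^TL^+\varphi$. Any function $H$ of $L$ is a polynomial in the adjacency matrix and hence has constant diagonal. Consequently,
\begin{equation}\label{budget}
\sum_{y\sim x}(\chi_x-\chi_y)^TH(\chi_x-\chi_y)=2(LH)_{xx}
\end{equation}
for every vertex $x$. For $H=L^+$, this says that $p(x)=1/v$. The results of Section \ref{sec2} now give the following bounds, which have no exceptions.

\begin{corollary}\label{all}
The edge-connectivity of $G$ is at least $k/2$. If $G$ is not complete, then
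$$
\kappa(G)\geq\frac{(k+1)v}{3v-2k-2}>\frac{k+1}{3}.
$$
\end{corollary}

The first inequality for $\kappa$ is an equality for the lexicographic product $C_4[K_m]$.

We use two admissible values of $\rho$. By \eqref{pair}, the value $\rho=2/(k+1)$ is always admissible, and for this value
\begin{equation}\label{excess}
\sum_{y\sim x}\big(R(x,y)-\rho\big)=\rho-2p(x)\leq\rho,
\end{equation}
with all terms nonnegative. If $G$ is $1$-walk-regular, then $L^+$ is constant on the edges, so every edge has resistance
$$
r=\frac{2(v-1)}{vk}<\frac2k .
$$
By \eqref{pair}, the value $\rho=r$ is admissible in that case.

For distinct vertices $s$ and $x$, consider the potential $\psi_{s,x}(y)=(\chi_y-\chi_s)^TL^+(\chi_x-\chi_s)$. It is harmonic outside $\{s,x\}$ and vanishes at $s$. Its value at $x$ and its energy both equal $R(s,x)$. By the maximum principle, its values lie in $[0,R(s,x)]$. Moreover,
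\begin{equation}\label{pot}
\psi_{s,x}(y)\leq R(s,y)\qquad\text{and}\qquad\frac1v\sum_{y\in V}\psi_{s,x}(y)=\frac{R(s,x)}{2}.
\end{equation}
The inequality follows from $\psi_{s,x}(y)=\psi_{s,y}(x)$. The mean equals $L^+_{ss}-L^+_{sx}$, which is $R(s,x)/2$ because $L^+$ has constant diagonal. This identity expresses the symmetry of hitting times in walk-regular graphs (see \cite{Geo}).

When we write $xy\in\partial A$, we always mean that $x\in A$ and $y\notin A$. Let $h_x(y)$ be the probability that the random walk started at $y$ first enters $A$ at $x$.

\begin{lemma}\label{kron}
Let $\emptyset\neq A\subsetneq V$ and suppose that $R(x,y)\geq\rho\geq 0$ for all $x\neq y$. Then
$$
\sum_{e\in\partial A}\big(R(e)-\rho\big)\geq2-\frac{2|A|}{v}-\rho\sum_{xy\in\partial A}h_x(y)\geq2-\frac{2|A|}{v}-\rho|N(A)|.
$$
\end{lemma}
\begin{proof}
The Schur complement of $L$ onto $A$ is the Laplacian of a network on $A$ in which the resistances are the same as in $G$. This network consists of the edges of $E(A)$ together with an additional conductance $c(x,x')=\sum_{y\in N(x)\setminus A}h_{x'}(y)$ between any two distinct vertices $x,x'\in A$. The additional conductances add up to $\frac12\sum_{xy\in\partial A}(1-h_x(y))$. Foster's theorem for this network therefore gives
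$$
\sum_{e\in E(A)}R(e)+\frac{\rho}{2}\sum_{xy\in\partial A}(1-h_x(y))\leq|A|-1.
$$
Summing \eqref{curv} over $A$ gives
$$
2\sum_{e\in E(A)}R(e)+\sum_{e\in\partial A}R(e)=2|A|-\frac{2|A|}{v}.
$$
Eliminating the sum over $E(A)$ yields the first inequality. The second holds because $\sum_{x\in A}h_x(y)=1$ for each $y\in N(A)$.
\end{proof}

\subsection{Cuts with a small side}\label{small}

\begin{theorem}\label{iso}
If $\emptyset\neq A\subsetneq V$, then
$$
|N(A)|\geq\frac{k+1}{2}\Big(1-\frac{|A|}{v}\Big).
$$
If $G$ is $1$-walk-regular, then $|N(A)|\geq k(v-|A|)/(v-1)$.
\end{theorem}
\begin{proof}
Take $\rho=2/(k+1)$. Summing \eqref{excess} over $N(A)$ shows that the left side in Lemma \ref{kron} is at most $\rho|N(A)|$, and the first bound follows. If $G$ is $1$-walk-regular, take $\rho=r$. The left side in Lemma \ref{kron} is then zero, and the second bound follows.
\end{proof}

For edge cuts, we use the sharper of the two inequalities in Lemma \ref{kron}.

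\begin{theorem}\label{smalledge}
If $0<|A|<4v/(k+1)^2$, then $|\partial A|\geq k$.
\end{theorem}
\begin{proof}
Let $t=|\partial A|$ and assume that $t\leq k-1$. If $|A|\leq k$, then $t\geq|A|(k+1-|A|)\geq k$, so we must have $|A|>k$. Let $X$ be the set of vertices of $A$ that meet $\partial A$, and let $j_x$ be the number of edges of $\partial A$ at $x\in X$. Since $|X|\leq t<|A|$, the set $A'=A\setminus X$ is nonempty. Also $N(A')\subset X$. Put $\rho=2/(k+1)$.

We first bound $h_x(y)$ for $xy\in\partial A$. Let $M$ be the inverse of the principal submatrix of $L$ indexed by $A^c$. Then $h_x(y)=\sum_{z\in N(x)\setminus A}M_{yz}$. The maximum principle gives $M_{yz}\leq M_{yy}$. Furthermore, $M_{yy}$ is the maximum of $f(y)^2/\En(f)$ over the nonzero functions $f$ that vanish on $A$, so $M_{yy}\leq R(x,y)$. Hence $h_x(y)\leq j_xR(x,y)$. By \eqref{excess}, the resistances of the $j_x$ edges of $\partial A$ at $x$ add up to at most $(j_x+1)\rho$. Therefore
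$$
\sum_{xy\in\partial A}h_x(y)\leq\rho\sum_{x\in X}j_x(j_x+1).
$$
Applying Lemma \ref{kron} to $A$ and to $A'$, we obtain
\begin{align*}
\sum_{e\in\partial A}(R(e)-\rho)&\geq2-\frac{2|A|}{v}-\rho^2\sum_{x\in X}j_x(j_x+1),\\
\sum_{e\in\partial A'}(R(e)-\rho)&\geq2-\frac{2|A|}{v}-\rho|X|.
\end{align*}
The sets $\partial A$ and $\partial A'$ are disjoint, and each of their edges has an end in $X$. By \eqref{excess}, the two left sides add up to at most $\rho|X|$. Adding the two inequalities and multiplying by $(k+1)^2/4$, we get
$$
\sum_{x\in X}\big(k+1+j_x(j_x+1)\big)\geq(k+1)^2\Big(1-\frac{|A|}{v}\Big)>(k+1)^2-4=(k-1)(k+3).
$$
Since $(j_x-1)(j_x-k-1)\leq0$, the term belonging to $x$ is at most $j_x(k+3)$. Thus $t(k+3)>(k-1)(k+3)$, which is a contradiction.
\end{proof}

\subsection{Cuts with two large sides}\label{large}

We show that a small cut with two large sides falls into two distant parts. Section \ref{sec2} can then be applied to each part separately, which doubles the bounds. The next lemma uses the constant diagonal of a resolvent of $L$, and not only that of $L^+$.

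\begin{lemma}\label{far}
Suppose that $A$ and $A^c$ both induce connected subgraphs, that $k<|A|\leq v/2$ and that $|N(A)|\leq k$. Let $s\in N(A)$ and let $\omega=\max_{y\in N(A)}R(s,y)$. Then $|A|\leq2^{33}k^{12}(\omega+1)$.
\end{lemma}
\begin{proof}
Let $a=|A|$, $C=2^{16}k^6$ and $D=\max_{x\in A}R(s,x)$. By \eqref{pair} and the connectedness of $A\cup\{s\}$, we have $2/(k+1)\leq D\leq a$. In particular, $Da\geq2$. We prove first that $a\leq CD$, and then that $D\leq2C\omega+1$. These two inequalities imply the lemma.

Let $\varepsilon=1/(Da)$ and $K=(L+\varepsilon I)^{-1}$, and let $\tau$ be the common diagonal entry of $K$. For $U\in\{A,A^c\}$, define
$$
\gamma_U=\min\Big\{\En(f)+\varepsilon\sum_{y\in U}f(y)^2:\ f(s)=1\Big\}.
$$
Since $1/\tau$ is the minimum of $f^T(L+\varepsilon I)f$ subject to $f(s)=1$, we have
\begin{equation}\label{max}
1/\tau\geq\max(\gamma_A,\gamma_{A^c}).
\end{equation}
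Let $\varphi=L\chi_A=\sum_{xy\in\partial A}(\chi_x-\chi_y)$ and let $H=\varepsilon L^+K$, which is positive semidefinite. Then
$$
\varphi^TH\varphi=\varepsilon\,\chi_A^TLK\chi_A=\min_f\Big\{\En(f)+\varepsilon\sum_{y\in V}(f(y)-\chi_A(y))^2\Big\},
$$
the minimum being attained at $f=\varepsilon K\chi_A$. For any $f$, the expression in braces is at least $(1-f(s))^2\gamma_A$ and also at least $f(s)^2\gamma_{A^c}$. Hence
\begin{equation}\label{min}
\varphi^TH\varphi\geq\tfrac14\min(\gamma_A,\gamma_{A^c}).
\end{equation}
On the other hand, $|\partial A|\leq k^2$ and $(LH)_{yy}=\varepsilon\tau-1/v\leq\varepsilon\tau$. We apply the Cauchy--Schwarz inequality and then sum \eqref{budget} over $N(A)$ to get
$$
\varphi^TH\varphi\leq k^2\sum_{xy\in\partial A}(\chi_x-\chi_y)^TH(\chi_x-\chi_y)\leq2k^3\varepsilon\tau.
$$
Together with \eqref{max} and \eqref{min}, this gives
\begin{equation}\label{product}
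\gamma_A\gamma_{A^c}\leq8k^3\varepsilon.
\end{equation}

Suppose that $U$ contains $\ell$ vertices $y$ with $R(s,y)\leq D'$. A function with $f(s)=1$ either exceeds $1/2$ at all of these vertices, or has energy at least $1/(4D')$. So $\gamma_U\geq\frac14\min(\varepsilon\ell,1/D')$. For $U=A$, we take $\ell=a$ and $D'=D$ and get $\gamma_A\geq1/(4D)$. For $U=A^c$, we take $\ell=D'=\lceil\sqrt{Da}\rceil$. This is possible because $A^c$ is connected, contains $s$ and has at least $a\geq\ell$ vertices. We get $\gamma_{A^c}\geq1/(4\ell)\geq1/(8\sqrt{Da})$. Now \eqref{product} reads $\sqrt{a/D}\leq256k^3$, that is, $a\leq CD$.

Next, choose $x\in A$ with $R(s,x)=D$ and let $\psi=\psi_{s,x}$. By \eqref{pot}, $\psi\leq\omega$ on $N(A)$. As $\psi$ is harmonic on $A^c\setminus N(A)$, the maximum principle gives $\psi\leq\omega$ on all of $A^c$. On $A$, we have $\psi\leq D$. Take a path $s,y_1,y_2,\dots,x$ inside $A\cup\{s\}$. It has length at least $D$, and $\psi(y_j)\leq R(s,y_j)\leq j$ by \eqref{pot}. Using the mean value in \eqref{pot}, we obtain
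$$
\frac{vD}{2}\leq(v-a)\omega+aD-\sum_{1\leq j\leq D}(D-j)\leq(v-a)\omega+aD-\frac{D(D-1)}{2}.
$$
This can be rewritten as
$$
\Big(\frac v2-a\Big)(D-2\omega)+\frac{D(D-1)}{2}\leq a\omega.
$$
Since $a\leq v/2$, either $D<2\omega$ or $D(D-1)\leq2a\omega\leq2CD\omega$. In both cases, $D\leq2C\omega+1$.
\end{proof}

\begin{lemma}\label{split}
Let $A$ be as in Lemma \ref{far} and assume that $|A|\geq2^{38}k^{16}$. Then there are functions $\theta_1$ and $\theta_2=1-\theta_1$, each of energy at most $1/(4k^2)$, with the following properties. On each ball of radius $2$ centered in $N(A)$, the function $\theta_1$ is identically $0$ or identically $1$, and both values occur on $N(A)$.
\end{lemma}
\begin{proof}
By Lemma \ref{far}, there are $s,s'\in N(A)$ with $\omega=R(s,s')\geq16k^4$. The potential $\psi=\psi_{s,s'}$ has energy $\omega$, so it changes by at most $\sqrt{\omega}$ along any edge. It takes at most $k$ values on $N(A)$, and these include $0$ and $\omega$. Hence some open subinterval of $[0,\omega]$ of length $\omega/k$ contains none of them.

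Let $\beta:\mathbb{R}\to[0,1]$ be the continuous function which is linear on the middle half of this interval, equals $0$ to the left of that half and equals $1$ to the right of it. Its slope is at most $2k/\omega$. So $\theta_1=\beta\circ\psi$ has energy at most $4k^2/\omega\leq1/(4k^2)$. The statement about balls holds because $2\sqrt\omega\leq\omega/(4k)$. Finally, $\theta_1(s)=0$ and $\theta_1(s')=1$.
\end{proof}

\begin{theorem}\label{largevertex}
Suppose that $G-S$ has two components with at least $2^{38}k^{16}$ vertices each. Then $|S|\geq2\lceil(k+1)/3\rceil$. If $G$ is $1$-walk-regular, then $|S|\geq2\lceil k/2\rceil$.
\end{theorem}
\begin{proof}
Both bounds are at most $k+1$, so we may assume that $|S|\leq k$. We may also assume that $S$ is minimal subject to separating the two given components. Let $A$ and $B$ be the components of $G-S$ that contain them, with $|A|\leq|B|$. By minimality, every vertex of $S$ has neighbors in both $A$ and $B$. Thus $N(A)=S$ and $A^c$ is connected, so Lemma \ref{split} applies.

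For $i=1,2$, let $S_i=\{s\in S:\theta_i(s)=1\}$. These two sets are nonempty and partition $S$. We apply Lemma \ref{key} to $S_i$ and the pointwise product $g=\theta_i\chi_A$. On $N(S_i)$, the function $g$ agrees with $\chi_A$, so $\pi(s)\leq2$. A path of length two from $A$ to $B$ through $S_i$ shows that $\sigma\geq1/2$. The function $g$ vanishes on $A^c$ and at all neighbors of $S\setminus S_i$. So only edges inside $A$ contribute to $\eta$, and $\eta\leq\En(\theta_i)\leq1/(4k^2)$. Therefore $\sigma/(\sigma+\eta)\geq1-1/(2k^2)$.

With $\rho=2/(k+1)$, inequality \eqref{keyineq} gives
$$
3|S_i|\geq(k+1)\Big(1-\frac1{2k^2}\Big)>k.
$$
Hence $|S_i|\geq\lceil(k+1)/3\rceil$.

If $G$ is $1$-walk-regular, we take $\rho=r$. Since $kr/2=1-1/v$, inequality \eqref{keyineq} gives
$$
|S_i|\Big(r+\frac1v\Big)\geq1-\frac1{2k^2}+\frac{2|S_i|}{v}.
$$
As $r<2/k$, it follows that $2|S_i|>k-1$. Hence $|S_i|\geq\lceil k/2\rceil$.
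\end{proof}

The first bound is sharp for every $k$. To see this, reduce the first coordinate in Example 1 modulo a large even number, and delete two opposite layers of the resulting vertex-transitive graph.

\begin{theorem}\label{largeedge}
If $A$ and $A^c$ both induce connected subgraphs with at least $2^{38}k^{16}$ vertices, then $|\partial A|\geq k$.
\end{theorem}
\begin{proof}
We may assume that $|A|\leq v/2$ and $|\partial A|\leq k$, so that Lemma \ref{split} applies. For $i=1,2$, let $F_i=\{xy\in\partial A:\theta_i(y)=1\}$. These two sets are nonempty and partition $\partial A$. Let $S_i$ be the set of ends of the edges in $F_i$, and let $g=\theta_i\chi_A$.

Every vertex of $S_i\cup N(S_i)$ is within distance $2$ of a vertex of $N(A)$ at which $\theta_i=1$. So $\theta_i=1$ and $g=\chi_A$ on $S_i\cup N(S_i)$. In particular, an edge of $\partial A$ that meets $S_i$ belongs to $F_i$. On the edges of $\partial A\setminus F_i$, the function $g$ vanishes at both ends. Thus its energy on the edges with no end in $S_i$ is at most $\En(\theta_i)\leq1/(4k^2)<1/(k+1)^2$. Lemma \ref{localedge} gives $|F_i|\geq k/2$ for $i=1,2$.
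\end{proof}

\subsection{The connectivity of large walk-regular graphs}\label{combine}

\begin{theorem}\label{main}
Let $G$ be a connected walk-regular graph of valency $k\geq2$ and order $v\geq2^{38}k^{18}$.
\begin{enumerate}[(i)]
\item The edge-connectivity of $G$ equals $k$.
\item The vertex-connectivity of $G$ is at least $(k+1)/2$.
\item If $G$ is $1$-walk-regular, then its vertex-connectivity equals $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\partial A$ be a minimum edge cut with $|A|\leq v/2$. Both of its sides are connected. If $|A|\geq2^{38}k^{16}$, then $|\partial A|\geq k$ by Theorem \ref{largeedge}. Otherwise $|A|<v/k^2\leq4v/(k+1)^2$, and $|\partial A|\geq k$ by Theorem \ref{smalledge}. This proves (i).

The graph $G$ is not complete. Let $S$ be a minimum vertex cut and let $A$ be a smallest component of $G-S$. If $|A|\geq2^{38}k^{16}$, then Theorem \ref{largevertex} gives (ii) and (iii). Otherwise $|A|<v/k^2$, and Theorem \ref{iso} gives
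$$
2|S|\geq2|N(A)|>(k+1)\Big(1-\frac1{k^2}\Big)>k,
$$
which proves (ii). If $G$ is $1$-walk-regular, then the same theorem gives
$$
|S|\geq k-\frac{k(|A|-1)}{v-1}>k-1,
$$
which proves (iii).
\end{proof}

\section{Final Remarks}

We did not try to optimize the bound on $v$ in Theorem \ref{main}, and we expect that no such bound is needed. The graphs of smaller order are covered here only by the weaker bounds of Corollary \ref{all} and Subsection \ref{small}.

\begin{conj}\label{conj}
Every finite connected walk-regular graph of valency $k\geq2$ is $k$-edge-connected and has vertex-connectivity at least $2(k+1)/3$. If it is $1$-walk-regular, then it is $k$-connected.
\end{conj}

The sign of the curvature alone cannot give the bound $2(k+1)/3$, even for finite graphs. For $m\geq2$, join an independent set of size $m+1$ completely to each of two disjoint cliques of size $m$. This graph is regular of valency $k=2m$ and has $\kappa\leq m+1<2(k+1)/3$. An edge inside a clique has resistance $2/(2m+1)$. By symmetry and Foster's theorem, every other edge has resistance $\frac{4m+5}{2(m+1)(2m+1)}$. The sum of the resistances at a vertex is therefore $\frac{8m+1}{4m+2}$ or $\frac{4m^2+5m}{2m^2+3m+1}$, so the curvature is positive everywhere. It would be interesting to find the largest constant $c$ such that $\kappa\geq ck$ for all finite $k$-regular graphs of nonnegative resistance curvature. Theorem \ref{vertex} and this example show that $1/3\leq c\leq1/2$.

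\begin{thebibliography}{99}

\bibitem{B} A.E. Brouwer, Spectrum and connectivity of graphs, \emph{CWI Quarterly} 9 (1996), 37--40.

\bibitem{BH} A.E. Brouwer and W.H. Haemers, Eigenvalues and perfect matchings, \emph{Linear Algebra Appl.} 395 (2005), 155--162.

\bibitem{BK} A.E. Brouwer and J.H. Koolen, The vertex-connectivity of a distance-regular graph, \emph{European J. Combin.} 30 (2009), 668--673.

\bibitem{CKL} K. Chen, J.H. Koolen and S. Liu, Edge-connectivity of graphs with non-negative Bakry--\'Emery curvature and amply regular graphs, arXiv:2507.18120.

\bibitem{DFG} C. Dalf\'o, M.A. Fiol and E. Garriga, On $k$-walk-regular graphs, \emph{Electron. J. Combin.} 16 (2009), R47.

\bibitem{D} K. Devriendt, Graphs with nonnegative resistance curvature, preprint (2024).

\bibitem{DL} K. Devriendt and R. Lambiotte, Discrete curvature on graphs from the effective resistance, \emph{J. Phys. Complexity} 3 (2022), 025008.

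\bibitem{F} R.M. Foster, The average impedance of an electrical network, in: \emph{Contributions to Applied Mechanics (Reissner Anniversary Volume)}, Edwards Brothers, 1949, 333--340.

\bibitem{Geo} A. Georgakopoulos, On walk-regular graphs and graphs with symmetric hitting times, arXiv:1211.5689.

\bibitem{God} C.D. Godsil, Equiarboreal graphs, \emph{Combinatorica} 1 (1981), 163--167.

\bibitem{GM} C.D. Godsil and B.D. McKay, Feasibility conditions for the existence of walk-regular graphs, \emph{Linear Algebra Appl.} 30 (1980), 51--61.

\bibitem{GR} C. Godsil and G. Royle, \emph{Algebraic Graph Theory}, Springer, 2001.

\bibitem{HPS} P. Horn, A. Purcilly and A. Stevens, Graph curvature and local discrepancy, \emph{J. Graph Theory} (2024).

\bibitem{LZ} G. Li and W. Zhang, Brouwer's conjecture on the vertex connectivity of graphs from association schemes, arXiv:2612.46606.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

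\bibitem{M1} W. Mader, \"Uber den Zusammenhang symmetrischer Graphen, \emph{Arch. Math.} 21 (1970), 331--336.

\bibitem{M2} W. Mader, Minimale $n$-fach kantenzusammenh\"angende Graphen, \emph{Math. Ann.} 191 (1971), 21--28.

\bibitem{SYX} W. Sun, Y. Yang and S.-J. Xu, A solution to Godsil's conjecture on the edge-connectivity of graphs in association schemes, arXiv:2512.22977.

\bibitem{SYX2} W. Sun, Y. Yang and S.-J. Xu, On the minimum constant resistance curvature conjecture of graphs, preprint (2025).

\bibitem{W} M.E. Watkins, Connectivity of transitive graphs, \emph{J. Combin. Theory} 8 (1970), 23--29.

\bibitem{ZWB} J. Zhou, Z. Wang and C. Bu, On the resistance matrix of a graph, \emph{Electron. J. Combin.} 23 (2016), P1.41.

\end{thebibliography}

\end{document}
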